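\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Short Completeness Proof for the Modal Logic of Provability and Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{cl*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PF}{\mathbf{PF}}
\newcommand{\PFo}{\mathbf{PF}^\omega}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SF}{\mathbf{S4.2}}
\newcommand{\CU}{\mathrm{L}}
\newcommand{\accf}{\preccurlyeq}
\newcommand{\BP}{\Box_{\mathsf p}}
\newcommand{\DP}{\Diamond_{\mathsf p}}
\newcommand{\BF}{\Box_{\mathsf f}}
\newcommand{\DF}{\Diamond_{\mathsf f}}
\newcommand{\Prov}{\blacksquare_{\mathsf p}}
\newcommand{\ForceB}{\blacksquare_{\mathsf f}}
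\newcommand{\ForceD}{\blacklozenge_{\mathsf f}}
\newcommand{\LS}{\mathcal L_{\in}}
\newcommand{\LP}{\mathcal L_{\mathsf p}}
\newcommand{\LF}{\mathcal L_{\mathsf f}}
\newcommand{\LPF}{\mathcal L_{\mathsf{pf}}}
\newcommand{\val}[1]{[\![#1]\!]}

\begin{document}

\maketitle

\begin{abstract}
Kurahashi and Takase proved that if $\ZFC$ is arithmetically $\Sigma_1$-sound, then the $\ZFC$-verifiable principles of provability and forcing are the theorems of the bimodal logic $\PF$.
We give a short proof by reducing this theorem to the statement of Solovay's theorem for $\GL$.
The proof needs no Kripke semantics for $\PF$, no Solovay sentences and no pre-Boolean algebras.
The same reduction yields the corresponding theorem for $\omega$-models.
\end{abstract}

\section{Introduction}

Provability and forcing each give a modal operator on the sentences of set theory.
Read $\BP \varphi$ as ``$\varphi$ is provable in $\ZFC$''.
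By Solovay's theorem \cite{Sol76}, the $\ZFC$-verifiable principles of $\BP$ form the logic $\GL$, provided that $\ZFC$ is arithmetically $\Sigma_1$-sound.
Read $\BF \varphi$ as ``$\varphi$ holds in every forcing extension''.
By a theorem of Hamkins and L\"owe \cite{HL08}, the $\ZFC$-verifiable principles of $\BF$ form the logic $\SF$, provided that $\ZFC$ is consistent.

Kurahashi and Takase \cite{KT23} determined the principles in which both operators occur.
Their logic $\PF$ joins $\GL$ and $\SF$ by three schemes:
\begin{itemize}
    \item $\BP A \to \BF \BP A$,
    \item $\DP A \to \BF \DP A$,
    \item $\BP A \to \BP \BF A$.
\end{itemize}
We give a simpler proof of their result.

\begin{thm*}[Main Theorem, \cite{KT23}]
Assume that $\ZFC$ is arithmetically $\Sigma_1$-sound.
Then a bimodal formula is a theorem of $\PF$ if and only if $\ZFC$ proves all of its translations into set theory.
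\end{thm*}

The proof in \cite{KT23}, which is the only one we know, has three stages.
First, a finite two-layered countermodel is extracted from the maximal $\PF$-consistent sets.
Next, each of its $\SF$-components is replaced by a pre-Boolean algebra.
Finally, the new model is embedded into set theory by means of Solovay sentences and Hamkins--L\"owe sentences (HL sentences).
Each stage has its own truth lemma, and the existence of both families of sentences is quoted.

Our strategy is to build no bimodal model at all.
We name each relevant formula $B$ by a variable $q_B$, and write one formula of $\GL$ which says that the truth values of these variables are $\PF$-consistent and that $q_{\BP C}$ is equivalent to $\BP q_{\BF C}$.
Solovay's theorem turns the variables into arithmetical sentences.
Their truth values select a finite $\SF$-model, which we simulate by forcing with $\CU$ at the root.
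The modal results we quote for completeness are just Solovay's theorem and the finite frame property of $\SF$.
We construct the HL sentences ourselves, by a short argument that works for every finite rooted $\SF$-frame.
We do not reprove the finite frame property of $\PF$, which is a separate result of \cite{KT23}.

Several ingredients come from earlier work.
From \cite{KT23} we keep the closure of the set of subformulas under $\BP C \mapsto \BF C$, the shape of the translation, and the idea of passing to $\CU$ and then forcing.
Naming subformulas by variables and taking the disjunction of the consistent truth assignments is a technique from the study of fusions of modal logics \cite{KW91}, although $\PF$ is not a fusion.
The use of stationary sets as buttons, and of one button for each node of a frame, is due to Hamkins and L\"owe \cite{HL08}; see also \cite{HLL15}.
We use the size of the continuum as a dial in the sense of Hamkins and Linnebo \cite{HLi22}.
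The map that lets us treat arbitrary frames is a variant of the map sending a chain of a poset to its maximum, as used in \cite{BMMP18}.

Section \ref{sec_pre} lists the results we quote, and Section \ref{sec_pf} recalls $\PF$ and its soundness.
The completeness proof consists of Section \ref{sec_hl}, which constructs the HL sentences, and Section \ref{sec_mt}, which gives the reduction.
Section \ref{sec_pfo} applies the same reduction to $\omega$-models.

\section{Preliminaries}\label{sec_pre}

This section fixes notation and states the classical results on which the proof rests.

\subsection{Facts from set theory}

Let $\LS$ be the language of set theory.
An $\LS$-sentence is \textit{arithmetical} iff it expresses a first-order statement about $(\omega, +, \cdot)$.
We call $\ZFC$ \textit{arithmetically $\Sigma_1$-sound} iff every arithmetical $\Sigma_1$ sentence that it proves is true.

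For an $\LS$-sentence $\varphi$, let $\Prov \varphi$ be the usual arithmetical sentence expressing $\ZFC \vdash \varphi$.
Let $\ForceB \varphi$ be the sentence ``every forcing poset forces $\varphi$'', and let $\ForceD \varphi$ be $\neg \ForceB \neg \varphi$.
The relativization of $\varphi$ to the constructible universe is written $\varphi^{\CU}$.
Provably in $\ZFC$, each of these three operations $\Prov$, $\ForceB$ and $(\cdot)^{\CU}$ distributes over implication.

\begin{fact}[Cf.~\cite{Boo93,Kun80}]\label{basic}
Let $\varphi$ be an $\LS$-sentence.
\begin{enumerate}
    \item If $\varphi$ is arithmetical, then $\ZFC$ proves $\varphi \leftrightarrow \ForceB \varphi$ and $\varphi \leftrightarrow \varphi^{\CU}$.
    \item If $\ZFC \vdash \varphi$, then $\ZFC$ proves $\Prov \varphi$, $\ForceB \varphi$ and $\varphi^{\CU}$.
    \item $\ZFC$ proves $\Prov \varphi \to \Prov \Prov \varphi$, $\Prov \varphi \to \Prov \ForceB \varphi$ and $\Prov \varphi \to \Prov (\varphi^{\CU})$.
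\end{enumerate}
\end{fact}

Clause 3 is clause 2 formalized.
Its last two parts express the transformations of proofs that underlie Cohen's and G\"odel's relative consistency theorems.

\begin{fact}\label{forcing}
The following are theorems of $\ZFC$.
\begin{enumerate}
    \item For $1 \leq n < \omega$, there is a partition of $\omega_1$ into $n$ stationary sets.
    \item If $E \subseteq \omega_1$ is stationary, then some forcing preserves $\omega_1$, adds a club subset of $E$, and keeps every stationary subset of $E$ stationary.
    \item For $1 \leq k < \omega$, some forcing preserves $\omega_1$ and all its stationary subsets, and forces $2^{\aleph_0} = \aleph_k$.
\end{enumerate}
\end{fact}

For clause 1, see \cite[Chapter 8]{Jec03}.
Clause 2 is the club shooting of Baumgartner, Harrington and Kleinberg \cite{BHK76}; see \cite[Theorem 23.8 and Exercise 23.6]{Jec03}.
For clause 3, force the continuum hypothesis with countable conditions and then add $\aleph_k$ Cohen reals.
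The first step is $\sigma$-closed and the second is c.c.c., so both preserve stationary subsets of $\omega_1$ \cite[Chapter 31]{Jec03}.

\subsection{The modal logic of provability}

Let $\LPF$ be the propositional language with the operators $\BP$ and $\BF$, and let $\LP$ and $\LF$ be its fragments with only $\BP$ and only $\BF$.
The diamonds $\DP$ and $\DF$ abbreviate $\neg \BP \neg$ and $\neg \BF \neg$.

A \textit{translation} $g$ assigns an $\LS$-sentence to each propositional variable.
We extend it to $\LPF$ so that it commutes with the connectives, $g(\BP A)$ is $\Prov g(A)$, and $g(\BF A)$ is $\ForceB g(A)$.
A translation is \textit{arithmetical} iff its values on variables are arithmetical.
Its values on all $\LP$-formulas are then arithmetical.

The logic $\GL$ is the least normal modal logic in $\LP$ containing the scheme $\BP(\BP A \to A) \to \BP A$.

\begin{thm}[Solovay \cite{Sol76}]\label{solovay}
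Assume that $\ZFC$ is arithmetically $\Sigma_1$-sound, and let $D$ be an $\LP$-formula.
If $\ZFC \vdash h(D)$ for every arithmetical translation $h$, then $\GL \vdash D$.
\end{thm}

\subsection{The modal logic of forcing}

The logic $\SF$ is the least normal modal logic in $\LF$ containing the schemes $\BF A \to A$, $\BF A \to \BF \BF A$ and $\DF \BF A \to \BF \DF A$.

A \textit{finite rooted $\SF$-frame} is a finite preorder $(K, \accf)$ in which any two elements have an upper bound, together with a \textit{root} $r$ satisfying $r \accf a$ for all $a \in K$.
By finiteness, such a frame has an element that lies above all elements.
In a Kripke model on the frame, $a \Vdash \BF A$ means that $b \Vdash A$ whenever $a \accf b$.

\begin{thm}[The finite frame property of $\SF$, cf.~{\cite[Theorem 5.33]{CZ97}}]\label{ffp}
If $F$ is an $\LF$-formula and $\SF \nvdash \neg F$, then $F$ is true at the root of a Kripke model on a finite rooted $\SF$-frame.
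\end{thm}

\section{The bimodal logic $\PF$}\label{sec_pf}

We recall the logic of \cite{KT23} and the easy half of the main theorem.

\begin{defn}
The axioms of $\PF$ are all $\LPF$-instances of the axioms of $\GL$, of the axioms of $\SF$, and of the three schemes displayed in the introduction.
Its rules are modus ponens and necessitation for $\BP$ and for $\BF$.
\end{defn}

Thus $\PF$ proves every $\LPF$-instance of a theorem of $\GL$ or $\SF$.
It also proves
\begin{gather}
    \BP C \to \BF \BP C, \qquad \neg \BP C \to \BF \neg \BP C, \label{rigid} \\
    \BP C \leftrightarrow \BP \BF C. \label{absorb}
\end{gather}
For the second formula in (\ref{rigid}), note that $\neg \BP C$ is equivalent to $\DP \neg C$.
The direction from right to left in (\ref{absorb}) comes from $\BF C \to C$.

\begin{prop}\label{sound}
If $\PF \vdash A$, then $\ZFC \vdash g(A)$ for every translation $g$.
\end{prop}
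\begin{proof}
The axioms of $\GL$ are verified by the derivability conditions and the formalized L\"ob theorem \cite{Boo93}, and those of $\SF$ by \cite[Theorem 3]{HL08}.
The first two interaction schemes follow from Fact \ref{basic}.(1), because $\Prov \varphi$ and its negation are arithmetical.
The third is part of Fact \ref{basic}.(3).
Fact \ref{basic}.(2) takes care of necessitation.
\end{proof}

\section{HL sentences for arbitrary finite frames}\label{sec_hl}

Here we show that forcing can simulate any finite rooted $\SF$-frame, provably in $\ZFC$.

\begin{prop}\label{HL}
For every finite rooted $\SF$-frame $(K, \accf)$ with root $r$, there are $\LS$-sentences $\{\chi_a\}_{a \in K}$ such that $\ZFC$ proves the following:
\begin{enumerate}
    \item Exactly one $\chi_a$ holds.
    \item If $\chi_a$ holds, then for each $b \in K$, $\ForceD \chi_b$ holds if and only if $a \accf b$.
    \item $\chi_r^{\CU}$.
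\end{enumerate}
\end{prop}
\begin{proof}
We may assume $K = \{1, \ldots, n\}$ and $r = 1$.
Fix an element $e$ above all elements of $K$, and write $a \approx b$ iff $a \accf b \accf a$.
Call $P \subseteq K$ a \textit{chain} iff any two of its elements are $\accf$-comparable.
If $P$ is a chain, choose a $\accf$-greatest element $m(P)$ of $P \cup \{r\}$.
Otherwise put $m(P) = e$.
Then:
\begin{itemize}
    \item[(a)] If $P \subseteq Q$, then $m(P) \accf m(Q)$.
    Indeed, either $m(Q) = e$, or both sets are chains and $m(P) \in Q \cup \{r\}$.
    \item[(b)] If $m(P) \accf b$, then $m(P \cup \{b\}) \approx b$.
    Indeed, if $P$ is a chain, then $P \cup \{b\}$ is a chain with $b$ as a greatest element.
    If not, then $m(P \cup \{b\}) = e = m(P) \accf b \accf e$.
\end{itemize}

Now work in $\ZFC$.
Let $(S_a)_{a \in K}$ be the $<_{\CU}$-least partition of $\omega_1^{\CU}$ into $n$ sets that are stationary in $\CU$.
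This definition gives the same sets in $\CU$ and in every forcing extension.
Define
\begin{align*}
    P &= \{a \in K \mid S_a \text{ is not a stationary subset of } \omega_1\}, \\
    w &= \begin{cases} k & \text{if } 2^{\aleph_0} = \aleph_k,\ k \in K \text{ and } k \approx m(P), \\ m(P) & \text{if there is no such } k. \end{cases}
\end{align*}
In both cases $w \approx m(P)$.
Let $\chi_a$ be the sentence ``$w = a$''.
Clause 1 is immediate.
In $\CU$ we have $P = \emptyset$ and $2^{\aleph_0} = \aleph_1$, so $w = r$ there.
This is clause 3.

Forcing can only enlarge $P$.
For if $\omega_1$ is preserved, then clubs remain clubs, and if it is collapsed, then every $S_a$ becomes bounded in the new $\omega_1$.
By (a), $\ForceD \chi_b$ therefore implies $w \accf b$.

Conversely, suppose $w \accf b$, so that $m(P) \accf b$.
We first force to change $P$ into exactly $P \cup \{b\}$.
If $P \cup \{b\} = K$, we collapse $\omega_1$.
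Otherwise, the sets $S_c$ with $c \notin P \cup \{b\}$ are stationary subsets of $\omega_1 \setminus S_b$, and there is at least one of them.
By Fact \ref{forcing}.(2), we can add a club disjoint from $S_b$ while keeping all of them stationary.
Next, by Fact \ref{forcing}.(3), we force $2^{\aleph_0} = \aleph_b$ without changing $P$ any further.
By (b), the resulting extension satisfies $w = b$.
This proves clause 2.
\end{proof}

\section{The main theorem}\label{sec_mt}

The main theorem follows at once from the next result, which needs no soundness assumption on $\ZFC$.

\begin{thm}[Reduction to $\GL$]\label{reduction}
For every $\LPF$-formula $A$, there is an $\LP$-formula $A^\flat$ with the following properties:
\begin{enumerate}
    \item Some $\LPF$-instance of $A^\flat$ is equivalent to $A$ in $\PF$.
    \item For every arithmetical translation $h$, there is a translation $g$ such that $\ZFC \vdash g(A)^{\CU} \to h(A^\flat)$.
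\end{enumerate}
\end{thm}
\begin{proof}
Let $\Sigma$ consist of the subformulas of $A$, together with $\BF C$ for each subformula $\BP C$ of $A$.
This finite set is closed under subformulas.
Take a distinct variable $q_B$ for each $B \in \Sigma$, and let $\sigma$ be the substitution $q_B \mapsto B$.
For $x \subseteq \Sigma$, put
\[
    Q_x = \bigwedge_{B \in x} q_B \land \bigwedge_{B \in \Sigma \setminus x} \neg q_B.
\]
Let $X$ be the set of all $x \subseteq \Sigma$ with $\PF \nvdash \neg \sigma(Q_x)$, and define
\[
    \Theta = \Bigl(\bigvee_{x \in X} Q_x\Bigr) \land \bigwedge_{\BP C \in \Sigma} \bigl(q_{\BP C} \leftrightarrow \BP q_{\BF C}\bigr),
    \qquad
    A^\flat = (\Theta \land \BP \Theta \to q_A).
\]

\paragraph*{Clause 1.}
The disjunction of all $Q_x$ with $x \subseteq \Sigma$ is a tautology, and $\PF$ refutes $\sigma(Q_x)$ for $x \notin X$.
Together with (\ref{absorb}), this gives $\PF \vdash \sigma(\Theta)$.
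Hence $\PF \vdash \BP \sigma(\Theta)$, and so $\PF \vdash \sigma(A^\flat) \leftrightarrow A$.

\paragraph*{Clause 2.}
We first attach an $\SF$-model to each $x \in X$.
By (\ref{rigid}), the formula
\[
    \sigma(Q_x) \land \bigwedge_{\BP C \in x} \BF \BP C \land \bigwedge_{\BP C \in \Sigma \setminus x} \BF \neg \BP C
\]
is equivalent to $\sigma(Q_x)$ in $\PF$, so $\PF$ does not refute it.
Regard formulas beginning with $\BP$ as propositional variables.
The displayed formula is then an $\LF$-formula that $\SF$ does not refute.
Theorem \ref{ffp} gives a model $(K_x, \accf_x, \Vdash_x)$ on a finite rooted $\SF$-frame, with root $r_x$, such that:
\begin{itemize}
    \item[(i)] for $B \in \Sigma$, we have $r_x \Vdash_x B$ iff $B \in x$;
    \item[(ii)] for $\BP C \in \Sigma$ and every $a \in K_x$, we have $a \Vdash_x \BP C$ iff $\BP C \in x$.
\end{itemize}
Let $\{\chi^x_a\}_{a \in K_x}$ be the sentences that Proposition \ref{HL} provides for this frame.

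Now let $h$ be an arithmetical translation.
Write $\alpha_B = h(q_B)$, $\lambda_x = h(Q_x)$ and $\tau = h(\Theta \land \BP \Theta)$, and let $T$ be the theory $\ZFC + \tau$.
The sentence $\tau$ is arithmetical and has the form $\theta \land \Prov \theta$.
So, by Fact \ref{basic}, it implies $\ForceB \tau$, $\tau^{\CU}$ and $\Prov \tau$ in $\ZFC$.
Applying Fact \ref{basic}.(2) to $\tau \to \varphi$, we obtain:
\begin{equation}\label{closure}
    \text{if } T \vdash \varphi, \text{ then } T \text{ proves } \Prov \varphi,\ \ForceB \varphi \text{ and } \varphi^{\CU}.
\end{equation}
In particular, each of the three operations preserves $T$-provable implications and equivalences.

For $B \in \Sigma$, define
\[
    \val{B} = \bigvee \{\lambda_x \land \chi^x_a \mid x \in X,\ a \in K_x,\ a \Vdash_x B\},
\]
where an empty disjunction is a contradiction.
The sentences $\lambda_x$ for $x \in X$ are mutually exclusive, and $\tau$ implies that one of them holds.
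Hence $T$ proves that $\lambda_x \land \chi^x_a$ holds for exactly one pair $(x, a)$, and that for this pair, $\val{B}$ holds iff $a \Vdash_x B$.
It follows that $\val{\cdot}$ commutes with the connectives, provably in $T$.

\begin{cl*}
The theory $T$ proves the following sentences:
\begin{enumerate}
    \item $\val{B}^{\CU} \leftrightarrow \alpha_B$, for $B \in \Sigma$.
    \item $\val{\BF C} \leftrightarrow \ForceB \val{C}$, for $\BF C \in \Sigma$.
    \item $\val{\BP C} \leftrightarrow \Prov \val{C}$, for $\BP C \in \Sigma$.
\end{enumerate}
\end{cl*}
\begin{proof}
(1). Argue in $T$, and let $(x, a)$ be the pair for which $\lambda_x \land \chi^x_a$ holds.
Since $\lambda_x$ is arithmetical, Proposition \ref{HL}.(3) shows that $\CU$ satisfies $\lambda_x \land \chi^x_{r_x}$.
Thus $\val{B}^{\CU}$ holds iff $r_x \Vdash_x B$.
By (i), this holds iff $B \in x$, that is, iff $\alpha_B$ holds.

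(2). Argue in $T$ with the same pair $(x, a)$.
Every forcing extension satisfies $\lambda_x$ and exactly one $\chi^x_b$.
By Proposition \ref{HL}.(2), the elements $b$ that occur in this way are exactly those with $a \accf_x b$.
So $\ForceB \val{C}$ holds iff $b \Vdash_x C$ for all these $b$, that is, iff $a \Vdash_x \BF C$.

(3). Note that $\BF C \in \Sigma$, and put $\beta = \alpha_{\BF C}$.
By (ii) and the second conjunct of $\Theta$,
\[
    T \vdash \val{\BP C} \leftrightarrow \alpha_{\BP C} \qquad \text{and} \qquad T \vdash \alpha_{\BP C} \leftrightarrow \Prov \beta.
\]
It remains to compare $\Prov \beta$ with $\Prov \val{C}$.
If $x \in X$ and $\BF C \in x$, then $C$ is true throughout $K_x$ by (i).
Hence $T \vdash \beta \to \val{C}$.
Also, parts (1) and (2) together with (\ref{closure}) give $T \vdash (\ForceB \val{C})^{\CU} \leftrightarrow \beta$.
Therefore $T$ proves each implication in the cycle
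\[
    \Prov \beta \;\to\; \Prov \val{C} \;\to\; \Prov \bigl((\ForceB \val{C})^{\CU}\bigr) \;\to\; \Prov \beta.
\]
Here the first and last implications use (\ref{closure}), and the middle one is Fact \ref{basic}.(3), applied twice.
\end{proof}

Choose a translation $g$ with $g(p) = \val{p}$ for each variable $p \in \Sigma$.
By induction on $B \in \Sigma$, we have $T \vdash g(B) \leftrightarrow \val{B}$; the modal steps are parts (2) and (3) of the claim, combined with (\ref{closure}).
Taking $B = A$, relativizing to $\CU$ by (\ref{closure}), and using part (1), we get $T \vdash g(A)^{\CU} \leftrightarrow \alpha_A$.
Since $h(A^\flat)$ is $\tau \to \alpha_A$, we conclude that $\ZFC \vdash g(A)^{\CU} \to h(A^\flat)$.
\end{proof}

\begin{thm}[Main Theorem]\label{MT}
Assume that $\ZFC$ is arithmetically $\Sigma_1$-sound, and let $A$ be an $\LPF$-formula.
The following are equivalent:
\begin{enumerate}
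    \item $\PF \vdash A$.
    \item $\ZFC \vdash g(A)$ for every translation $g$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1 \Rightarrow 2)$: This is Proposition \ref{sound}.

$(2 \Rightarrow 1)$: By Fact \ref{basic}.(2), $\ZFC \vdash g(A)^{\CU}$ for every $g$.
By Theorem \ref{reduction}.(2), $\ZFC \vdash h(A^\flat)$ for every arithmetical $h$.
Theorem \ref{solovay} gives $\GL \vdash A^\flat$.
So $\PF$ proves every instance of $A^\flat$, and $\PF \vdash A$ by Theorem \ref{reduction}.(1).
\end{proof}

\section{The logic $\PFo$ for $\omega$-models}\label{sec_pfo}

The second completeness theorem of \cite{KT23} concerns \textit{$\omega$-models}, the models of $\ZFC$ whose natural numbers are standard.
It follows from Theorem \ref{reduction} with no further construction.

\begin{defn}
The logic $\mathbf{S}$ is the closure under modus ponens of the theorems of $\GL$ and the $\LP$-formulas $\BP B \to B$.
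The logic $\PFo$ is the closure under modus ponens of the theorems of $\PF$ and the $\LPF$-formulas $\BP B \to \BF B$.
\end{defn}

\begin{thm}[Solovay \cite{Sol76}]\label{solovay2}
Assume that all arithmetical theorems of $\ZFC$ are true, and let $D$ be an $\LP$-formula.
If $h(D)$ is true for every arithmetical translation $h$, then $\mathbf{S} \vdash D$.
\end{thm}

\begin{thm}[Kurahashi and Takase \cite{KT23}]\label{omega}
Let $M$ be an $\omega$-model of $\ZFC + \mathrm{V} = \CU$, and let $A$ be an $\LPF$-formula.
The following are equivalent:
\begin{enumerate}
    \item $\PFo \vdash A$.
    \item $N \vDash g(A)$ for every $\omega$-model $N$ and every translation $g$.
    \item $M \vDash g(A)$ for every translation $g$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1 \Rightarrow 2)$: Proposition \ref{sound} covers the theorems of $\PF$.
If $N \vDash \Prov \varphi$, then $\ZFC \vdash \varphi$ because $N$ is an $\omega$-model, and so $N \vDash \ForceB \varphi$ by Fact \ref{basic}.(2).
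This covers the remaining axioms.

$(2 \Rightarrow 3)$: Take $N = M$.

$(3 \Rightarrow 1)$: Arithmetical sentences hold in $M$ iff they are true, so Theorem \ref{solovay2} applies.
We have $M \vDash g(A)^{\CU}$ for every $g$.
By Theorem \ref{reduction}.(2), $h(A^\flat)$ is true for every arithmetical $h$, and hence $\mathbf{S} \vdash A^\flat$.
Since $\PFo \vdash \BP B \to B$ for all $B$, every $\LPF$-instance of a theorem of $\mathbf{S}$ is a theorem of $\PFo$.
Theorem \ref{reduction}.(1) now gives $\PFo \vdash A$.
\end{proof}

The constructible universe of any $\omega$-model can serve as $M$.
Conditions 1 and 2 are therefore equivalent whenever $\ZFC$ has an $\omega$-model.

\end{document}
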